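\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\HD}{\mathcal H(\mathbb D)}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Integral operators induced by arbitrary symbols mapping into $H^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pel\'aez, R\"atty\"a and Wu described the symbols $g$ with non-negative Maclaurin coefficients for which $T_g(f)(z)=\int_0^zf(\zeta)g'(\zeta)\,d\zeta$ maps $H^p$, $\HL_p$ or $D^p_{p-1}$ into $H^\infty$. We extend their theorem to a class that also contains the finitely valent functions and the gap series, and then study arbitrary symbols. For $1<p\le\infty$, boundedness and compactness of $T_g:H^p\to H^\infty$ are characterized by a splitting property of the boundary values of $g$. Bounded radial variation of order $p'$ is sufficient for boundedness, that of order $2p'$ is necessary, and both orders are best possible. If $p\ne2$, the three spaces have different classes of symbols. Bounded operators need not be compact, which answers a question of Contreras, Pel\'aez, Pommerenke and R\"atty\"a.
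\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\HD$ be the class of functions analytic in the unit disc $\D$, and let $\T=\partial\D$. For a symbol $g\in\HD$, set
$$
T_g(f)(z)=\int_0^zf(\zeta)g'(\zeta)\,d\zeta,\quad z\in\D.
$$
The action of $T_g$ between Hardy spaces of finite exponent is well understood \cite{AC,Pom}, but the target $H^\infty$ is harder. Contreras, Pel\'aez, Pommerenke and R\"atty\"a \cite[Theorem~2.2]{CPPR} reduced the boundedness of $T_g:X\to H^\infty$ to a test on integrated reproducing kernels in the dual of $X$. Explicit descriptions are known for special symbols. Anderson, Jovovic and Smith \cite{AJS} conjectured that $T_g$ is bounded on $H^\infty$ exactly when $g$ has bounded radial variation. Smith, Stolyarov and Volberg \cite{SSV} proved this for univalent $g$, and presented a counterexample to the general case found by Ivanisvili, Logunov, Nazarov and Stolyarov. See \cite{E} for compactness in the univalent case, and \cite{Lin} for symbols such that $\log g'$ is in the Bloch space $\mathcal B$.

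For finite exponents the closest earlier result is due to Pel\'aez, R\"atty\"a and Wu \cite{PRW}. Write $M_p(r,f)$ for the integral means and $\widehat f(n)$ for the Maclaurin coefficients of $f$. For $1\le p<\infty$, the Dirichlet-type space $D^p_{p-1}$ and the Hardy--Littlewood space $\HL_p$ are defined by the norms
$$
\|f\|^p_{D^p_{p-1}}=|f(0)|^p+\int_\D|f'(z)|^p(1-|z|)^{p-1}dA(z),\qquad
\|f\|^p_{\HL_p}=\sum_{n\ge0}|\widehat f(n)|^p(n+1)^{p-2},
$$
where $dA$ is normalized area measure. It is classical that
\begin{equation}\label{incl}
D^p_{p-1}\subset H^p\subset\HL_p\quad(p\le2),\qquad
\HL_p\subset H^p\subset D^p_{p-1}\quad(p\ge2).
\end{equation}
Throughout, $X_p$ is any of these three spaces if $1\le p<\infty$, $X_\infty=H^\infty$, and $\frac1p+\frac1{p'}=1$.

\begin{lettertheorem}[{\cite[Theorem~1]{PRW}}]\label{A}
Let $1<p<\infty$, and let $g\in H^\infty$ have non-negative Maclaurin coefficients. Then $T_g:X_p\to H^\infty$ is bounded if and only if it is compact, and
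\begin{equation}\label{prw}
\|T_g\|_{X_p\to H^\infty}^{p'}\asymp\sum_{k\ge0}(k+1)^{p'-2}
\Big(\sum_{n\ge0}\frac{(n+1)\widehat g(n+1)}{n+k+1}\Big)^{p'}.
\end{equation}
\end{lettertheorem}

Theorem~\ref{A} makes three assertions: a size condition decides boundedness, the choice of $X_p$ is irrelevant, and boundedness implies compactness. We determine how much of each survives without the sign condition.

Our first result extends Theorem~\ref{A}. Write $g_\rho(z)=g(\rho z)$ and, with norms taken in the variable $r$,
$$
R_p(g)=\sup_{\xi\in\T}\|g'(r\xi)\|_{L^{p'}(0,1)},\qquad
R^*_p(g)=\sup_{\xi\in\T}\|(1-r)g''(r\xi)\|_{L^{p'}(0,1)}.
$$
For non-constant $g$, let $\kappa_p(g)=\liminf_{\rho\to1^-}R_p^*(g_\rho)/R_p(g_\rho)$.

\begin{theorem}\label{T1}
Let $1\le p\le\infty$, and let $g\in\HD$ be non-constant.
\begin{itemize}
\item[(i)] $\|T_g\|_{X_p\to H^\infty}\lesssim R_p(g)$, and $T_g:X_p\to H^\infty$ is compact if
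\begin{equation}\label{tail}
\lim_{\rho\to1^-}\sup_{\xi\in\T}\|g'(r\xi)\|_{L^{p'}(\rho,1)}=0.
\end{equation}
\item[(ii)] If $\kappa_p(g)<\infty$, then $R_p(g)\le Ce^{C\kappa_p(g)}\|T_g\|_{X_p\to H^\infty}$, where $C=C(p)$. In this case $T_g:X_p\to H^\infty$ is bounded if and only if $R_p(g)<\infty$, and compact if and only if \eqref{tail} holds.
\item[(iii)] $\kappa_p(g)<\infty$ if $g$ has non-negative Maclaurin coefficients, or has Hadamard gaps, or is finitely valent, or if $\log g'\in\mathcal B$. It is finite for every $g$ if $p=1$.
\end{itemize}
\end{theorem}

Let $1<p<\infty$ and let the coefficients of $g$ be non-negative. Then $R_p(g)^{p'}=\int_0^1g'(r)^{p'}dr$, and its finiteness implies \eqref{tail}. By H\"older's inequality and its converse, the series in \eqref{prw} equals $\|T_g\|^{p'}_{\HL_p\to H^\infty}$. So Theorem~\ref{T1} contains Theorem~\ref{A}. For $p=\infty$ it contains the results on univalent symbols quoted above, and extends them to finite valence.

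The next two theorems put no restriction on the symbol. For an open arc $I\subset\T$ and $u\in H^\infty$, let
$$
\|u'\|_{p',I}=\sup\Big\{\Big|\int_Iu(e^{i\theta})\varphi'(\theta)\,d\theta\Big|:\varphi\in C_c^\infty(I),\ \|\varphi\|_{L^p(I)}\le1\Big\}.
$$
This is the $L^{p'}(I)$-norm of the derivative of the boundary function if $1<p<\infty$, and its essential variation on $I$ if $p=\infty$. With $I^*=\T\setminus\overline I$, set
$$
S_p(g,I)=\inf\big\{\|g_1'\|_{p',I}+\|g_2'\|_{p',I^*}:\ g=g_1+g_2,\ g_1,g_2\in H^\infty\big\}.
$$

\begin{theorem}\label{T2}
Let $1<p\le\infty$ and $g\in H^\infty$. Then
$$
\|T_g\|_{H^p\to H^\infty}\asymp\sup_IS_p(g,I),
$$
and $T_g:H^p\to H^\infty$ is compact if and only if $\sup_{|I|\le\delta}S_p(g,I)\to0$ as $\delta\to0^+$.
\end{theorem}

The assumption $g\in H^\infty$ is necessary for boundedness, since $T_g(1)=g-g(0)$. Theorem~\ref{T2} comes from duality, as does the test in \cite{CPPR}. Its advantage is that it involves only the sizes of two derivatives, and this leads to the optimal conditions on $g$ itself. For $1\le s<\infty$, define the radial variation of order $s$ by
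$$
V_{p,s}(g)=\sup\bigg(\sum_{m=1}^N\bigg(\frac{|g(r_m\xi)-g(r_{m-1}\xi)|}{(r_m-r_{m-1})^{1/p}}\bigg)^s\bigg)^{1/s},
$$
with the supremum over $\xi\in\T$ and $0\le r_0<\dots<r_N<1$. It decreases in $s$. H\"older's inequality and Riemann sums show that $V_{p,p'}=R_p$ for $p>1$.

\begin{theorem}\label{T3}
Let $1<p\le\infty$ and $1\le s<\infty$, and let $g$ range over $\HD$.
\begin{itemize}
\item[(i)] The condition $V_{p,s}(g)<\infty$ is sufficient for the boundedness of $T_g:X_p\to H^\infty$ if and only if $s\le p'$.
\item[(ii)] It is necessary if and only if $s\ge2p'$, with one exception: for $X_p=\HL_p$, $2<p<\infty$, it is necessary if and only if $s>2p'$. For the other values of $s$ it is not even necessary for compactness.
\end{itemize}
Moreover,
$$
V_{p,2p'}(g)\lesssim\|T_g\|_{H^p\to H^\infty}\lesssim V_{p,p'}(g),\quad g\in\HD.
$$
\end{theorem}

In particular, the symbol of a bounded $T_g$ on $H^\infty$ has uniformly bounded quadratic variation on radii, and no lower order will do. This is the sharp substitute for the conjecture in \cite{AJS}.

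Theorem~\ref{T3} shows that $\kappa_p(g)<\infty$ cannot be omitted from Theorem~\ref{T1}(ii) when $p>1$. The other two assertions of Theorem~\ref{A} also fail in general.

\begin{theorem}\label{T4}
Let $1<p<\infty$.
\begin{itemize}
\item[(i)] Let $p\ne2$, and let $X\subsetneq Y$ be two of the spaces $H^p$, $D^p_{p-1}$, $\HL_p$. There is $g$ such that $T_g:X\to H^\infty$ is compact and $T_g:Y\to H^\infty$ is unbounded.
\item[(ii)] There is a univalent $g$ such that $T_g:X_p\to H^\infty$ is bounded and not compact.
\end{itemize}
\end{theorem}

Part (ii) answers, for $H^p$ with $1<p<\infty$, the question in \cite[Section~5]{CPPR} of whether boundedness implies compactness. By part (i), no criterion for arbitrary symbols can serve all three spaces when $p\neq 2$. For $D^p_{p-1}$ and $\HL_p$ we give no exact criterion for arbitrary symbols beyond the test in \cite{CPPR}.

Section~\ref{S2} contains the test functions, and Theorem~\ref{T1} is proved in Section~\ref{S3}. Theorem~\ref{T2} and the positive part of Theorem~\ref{T3} are proved in Section~\ref{S4}, and the counterexamples are in Section~\ref{S5}. Two ideas are taken from \cite{SSV}: analytic approximation in a strip, and counterexamples that oscillate in the variable $\log(1-z)$.

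We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on the fixed exponents, and $a\asymp b$ if also $b\lesssim a$. In the proofs, $q=p'$, $\|T_g\|=\|T_g\|_{X_p\to H^\infty}$, and $\|\cdot\|_\nu$ is the norm of $L^\nu(\R)$. A symbol is called smooth if it is analytic in a neighbourhood of $\overline\D$.

\section{Embeddings and test functions}\label{S2}

The norm of $X_p$ is rotation invariant, and $\|f_\rho\|_{X_p}\le\|f\|_{X_p}$. The dilation $g_\rho$ is the average of the rotations $g(\eta\,\cdot)$, $\eta\in\T$, against a Poisson kernel, and
\begin{equation}\label{rot}
T_{g(\eta\,\cdot)}(f)(z)=T_g(f(\overline\eta\,\cdot))(\eta z).
\end{equation}
Hence $\|T_{g_\rho}\|\le\|T_g\|$. The estimates in the first lemma are standard.

\begin{lemma}\label{L5}
Let $1\le p\le\infty$.
\begin{itemize}
\item[(i)] $\|M_\infty(\cdot,f)\|_{L^p(0,1)}\lesssim\|f\|_{X_p}$. Hence $|f(z)|+(1-|z|)|f'(z)|\lesssim(1-|z|)^{-1/p}\|f\|_{X_p}$.
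\item[(ii)] If $p>1$, then $(1-|z|)^{1/q}|g'(z)|\lesssim\|T_g\|$ and $|g(z)-g(\zeta)|\lesssim\|T_g\||z-\zeta|^{1/p}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The case $p=\infty$ is trivial, and by \eqref{incl} it suffices to treat $\HL_p$ and $D^p_{p-1}$. For $\HL_p$, integrate the following consequence of H\"older's inequality:
$$
\Big(\sum_n|\widehat f(n)|r^n\Big)^p\lesssim(1-r)^{-1/q}\sum_n|\widehat f(n)|^p(n+1)^{(p-1)/q}r^n.
$$
For $D^p_{p-1}$, combine Hardy's inequality
$$
\int_0^1M^p_\infty(r,f)\,dr\lesssim|f(0)|^p+\int_0^1M_\infty^p(r,f')(1-r)^pdr
$$
with $M_\infty^p(r,f')\lesssim(1-r)^{-1}M_p^p(\frac{1+r}2,f')$.

(ii) The functions $f_a(z)=(1-|a|)^{1/q}/(1-\overline az)$, $a\in\D$, are bounded in $X_p$, and $(1-|a|)|f_a(a)g'(a)|\le\|T_g(f_a)\|_{H^\infty}$. This gives the first estimate. The second follows by the Hardy--Littlewood theorem \cite[Theorem~5.1]{D} if $p<\infty$, and from $T_g(1)=g-g(0)$ if $p=\infty$.
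\end{proof}

The function $\phi(w)=\tanh(w/2)$ maps the strip $\Sigma=\{|\Im w|<\pi/2\}$ conformally onto $\D$. It maps $\R$ onto $(-1,1)$ and the upper edge onto the upper semicircle, and
$$
\phi'=\tfrac12(1-\phi^2),\qquad1-|\phi(w)|^2=2|\phi'(w)|\cos(\Im w).
$$
For a symbol $g$ and an analytic function $U$ in $\Sigma$, define $h$ and $f_U\in\HD$ by
$$
h=(g'\circ\phi)(\phi')^{1/q},\qquad(f_U\circ\phi)(\phi')^{1/p}=U.
$$
Then $\|h\|_q=\|g'\|_{L^q(-1,1)}$. If $R_p(g)<\infty$ and $f_U\in X_p$, then
\begin{equation}\label{pair}
\Big|\int_\R Uh\,dt\Big|=\Big|\int_{-1}^1f_Ug'\,dr\Big|\le2\|T_g(f_U)\|_{H^\infty}.
\end{equation}
Differentiation shows that, for $z=\phi(w)$,
\begin{equation}\label{fU}
|f_U(z)|+|(1-z^2)f_U'(z)|\lesssim|1-z^2|^{-1/p}\big(|U(w)|+|U'(w)|\big).
\end{equation}

\begin{lemma}\label{L6}
Let $1\le p\le\infty$, and let $K$ be analytic in $\Sigma$ with $|K(w)|+|K'(w)|\le B(1+|\Re w|)^{-2}$. If $u$ is bounded with compact support and $U(w)=\int_\R K(t-w)u(t)\,dt$, then $\|f_U\|_{X_p}\lesssim B\|u\|_p$. Consequently, if $R_p(g)<\infty$, then
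$$
\|K*h\|_q\lesssim B\|T_g\|.
$$
\end{lemma}

\begin{proof}
Assume $B=1$ and write $f=f_U$. Let $\Psi_0=(1+|\cdot|)^{-2}*|u|$ and $\Psi(t)=\Psi_0(t)+\Psi_0(-t)$. Then $\|\Psi\|_p\lesssim\|u\|_p$ and $\Psi(t)\le(1+|t-t'|)^2\Psi(t')$. If $z=\phi(w)$ and $x=|1-z^2|$, then $|\Re w|=|\log x|+O(1)$. So \eqref{fU} gives
$$
|f(z)|+x|f'(z)|\lesssim x^{-1/p}\Psi(\log x).
$$
This settles $p=\infty$. Let $p<\infty$, and note that $|f(0)|\lesssim\Psi(0)\lesssim\|\Psi\|_p$. Since $1-|z|\le x\asymp\min|1\pm z|$, polar coordinates at $\pm1$ yield
$$
\int_\D|f'|^p(1-|z|)^{p-1}dA\lesssim\int_\D\frac{\Psi(\log x)^p}{x^2}\,dA\lesssim\|\Psi\|_p^p.
$$
On the circle $|z|=1-\frac1n$ we have $x\asymp\frac1n+\operatorname{dist}(\arg z,\pi\mathbb Z)$. Therefore
$$
n|\widehat f(n)|\lesssim M_1(1-\tfrac1n,f')
\lesssim\Psi(\log n)\int_{1/n}^\infty\frac{(1+\log(ny))^2}{y^{1+1/p}}\,dy\lesssim n^{1/p}\Psi(\log n).
$$
Hence $\|f\|^p_{\HL_p}\lesssim\Psi(0)^p+\sum_{n\ge1}\Psi(\log n)^p/n\lesssim\|\Psi\|_p^p$. The case of $H^p$ follows from \eqref{incl}. Finally, $\int(K*h)u=\int Uh$, so the last assertion follows from \eqref{pair} by duality.
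\end{proof}

\section{Symbols with $\kappa_p(g)<\infty$}\label{S3}

\begin{proof}[Proof of Theorem~\ref{T1}]
(i) Integrate along radii and use H\"older's inequality and Lemma~\ref{L5}(i). This gives the norm estimate, and also
$$
\|T_g(f)\|_{H^\infty}\lesssim M_\infty(\rho,f)R_p(g)+\|f\|_{X_p}\sup_\xi\|g'(r\xi)\|_{L^q(\rho,1)}.
$$
With Montel's theorem, this shows that \eqref{tail} implies compactness.

(ii) Let $K(w)=c(\sin w/w)^4$ with $\int_\R K=1$, and let $K_\lambda(w)=\lambda K(\lambda w)$ for $\lambda\ge1$. Then $K_\lambda$ satisfies the hypothesis of Lemma~\ref{L6} with $B=e^{C\lambda}$. Suppose that $R_p(g)$ and $R^*_p(g)$ are finite, and let $h_\xi$ be the function $h$ associated with $g(\xi\,\cdot)$. Since $\phi''=-\phi\phi'$,
\begin{equation}\label{approx}
\|h_\xi-K_\lambda*h_\xi\|_q\lesssim\frac{\|h_\xi'\|_q}\lambda,\qquad
\|h_\xi'\|_q\le\big\|(1-|r|)|g''(r\xi)|+|g'(r\xi)|\big\|_{L^q(-1,1)}.
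\end{equation}
Lemma~\ref{L6} now gives
$$
R_p(g)\le e^{C\lambda}\|T_g\|+\frac{C_0}\lambda\big(R_p(g)+R_p^*(g)\big),
$$
where we may assume $C_0\ge1$.

Now let $g$ be any symbol with $\kappa=\kappa_p(g)<\infty$. Choose $\rho_n\to1$ with $R^*_p(g_{\rho_n})\le(\kappa+1)R_p(g_{\rho_n})$. Apply the last inequality to $g_{\rho_n}$ with $\lambda=2C_0(\kappa+2)$. The last term can be absorbed, so $R_p(g_{\rho_n})\le2e^{C\lambda}\|T_g\|$. Letting $n\to\infty$ proves the norm estimate. If $T_g$ is bounded, we also get $R_p^*(g)<\infty$.

Suppose that $T_g$ is compact, and fix $\lambda$. We claim that
$$
\lim_{t\to\infty}\sup_\xi\|K_\lambda*h_\xi\|_{L^q(t,\infty)}=0.
$$
Take $t_n\to\infty$, $\xi_n\in\T$, and bounded $u_n$ with compact support in $(t_n,\infty)$ and $\|u_n\|_p\le1$. Let $U_n$ be as in Lemma~\ref{L6}. The functions $f_{U_n}(\overline{\xi_n}\,\cdot)$ are bounded in $X_p$ and tend to zero locally uniformly. By compactness, their images under $T_g$ tend to zero in $H^\infty$. So $\int(K_\lambda*h_{\xi_n})u_n\to0$ by \eqref{rot} and \eqref{pair}, which proves the claim. By \eqref{approx},
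$$
\limsup_{t\to\infty}\sup_\xi\|h_\xi\|_{L^q(t,\infty)}\lesssim\frac{R_p(g)+R^*_p(g)}\lambda.
$$
Letting $\lambda\to\infty$ gives \eqref{tail}.

(iii) Cauchy's estimate gives $R_p^*(g_\rho)\lesssim\|M_\infty(\cdot,g_\rho')\|_{L^q(0,1)}$. The right side equals $R_p(g_\rho)$ if $p=1$ or if the coefficients are non-negative. For a gap series $F=\sum b_kz^{n_k}$ and $q<\infty$, it is well known (see \cite{MP}) that
$$
\int_0^1M_\infty^q(r,F)\,dr\asymp\sum_k\frac{|b_k|^q}{n_k+1}\asymp\int_0^1M_q^q(r,F)\,dr,
$$
with constants depending on $q$ and the gap ratio. For $F=g_\rho'$ the last integral is at most $R_p(g_\rho)^q$, so gap series are covered too.

If $(1-|z|)|g''(z)|\le L|g'(z)|$ in $\D$, the same holds for each $g_\rho$, and $\kappa_p(g)\le L$.

Finally, let $g$ take each value at most $m$ times. By Cartwright's theorem \cite[Theorem~2.3]{Hay}, every $m$-valent $\Phi$ with $\Phi(0)=0$ satisfies
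$$
M_\infty(t,\Phi)\le C_m(1-t)^{-2m}\max_{1\le k\le m}|\widehat\Phi(k)|.
$$
The analytic functions that vanish at $0$, satisfy this bound and have $\max_{1\le k\le m}|\widehat\Phi(k)|=1$ form a compact family of non-constant functions. Hence $|\Phi''(0)|\le C_m'\int_0^{1/2}|\Phi'(t)|\,dt$. Applied to $\Phi(z)=g_\rho((r+(1-r)z)\xi)-g_\rho(r\xi)$, this reads
$$
(1-r)|g_\rho''(r\xi)|\le C_m'\int_0^{1/2}|g_\rho'((r+(1-r)t)\xi)|\,dt.
$$
Minkowski's inequality gives $R_p^*(g_\rho)\le C_m'R_p(g_\rho)$.
\end{proof}

The same argument gives information on every symbol when $p>1$. For smooth $g$, raise \eqref{approx} to the power $q$ and integrate in $\xi$. Since $(1-r)M_q(r,g'')\lesssim M_q(\frac{1+r}2,g')$, the error term is absorbed for a fixed large $\lambda$. By dilation, $\int_0^1M_q^q(r,g')\,dr\lesssim\|T_g\|^q$ for all $g$. Thus the boundedness of $T_g$ always implies $\int_0^1|g'(r\xi)|^{q}dr<\infty$ for almost every $\xi$.

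\section{Arbitrary symbols}\label{S4}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let
$$
\omega_g(\delta)=\sup\big\{|T_g(f)(e^{it}z)-T_g(f)(z)|:\ \|f\|_{H^p}\le1,\ z\in\D,\ |t|\le\delta\big\}.
$$
This function is subadditive, and $\omega_g(2\pi)\asymp\|T_g\|$ because $T_g(f)(0)=0$. If $\omega_g(\delta)\to0$, then $T_g$ is compact by the Arzel\`a--Ascoli theorem. Conversely, a compact $T_g$ maps into the disc algebra \cite[Theorem~1.6(i)]{CPPR}, and then $\omega_g(\delta)\to0$. So it suffices to prove
\begin{equation}\label{mod}
\omega_g(\delta)\asymp\sup_{|I|\le\delta}S_p(g,I).
\end{equation}

First let $g$ be smooth. By the duality for linear extremal problems \cite[Theorem~8.1]{D},
$$
\min_{\psi\in H^q}\|\chi_Ig'-\psi\|_{L^q(\T)}\asymp\sup_{\|f\|_{H^p}\le1}\Big|\int_Ifg'\,d\zeta\Big|\le\omega_g(|I|).
$$
For an extremal $\psi$, put $g_2(z)=\int_0^z\psi$ and $g_1=g-g_2$. Both have derivatives in $H^q$, so they are continuous on $\overline\D$ and absolutely continuous on $\T$. Moreover,
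\begin{equation}\label{split}
\|g_1'\|_{L^q(I)}+\|g_2'\|_{L^q(I^*)}\lesssim\omega_g(|I|).
\end{equation}
Estimating the oscillation of $g_2$ on $I^*$, and that of $g_2=g-g_1$ on $I$, we find $\|g_2\|_{H^\infty}\lesssim\|g\|_{H^\infty}+\omega_g(|I|)$.

For general $g$, apply this to $g_\rho$. By \eqref{rot}, $\omega_{g_\rho}\le\omega_g$. Pass to weak-star limits in $H^\infty$, under which $\|u'\|_{q,I}$ is lower semicontinuous. This gives $S_p(g,I)\lesssim\omega_g(|I|)$.

Conversely, let $g=g_1+g_2$ be a splitting with both norms finite, and let $f$ be a polynomial. The function
$$
T_{g_1}(f)(z)=f(z)g_1(z)-f(0)g_1(0)-\int_0^zf'g_1
$$
is bounded, and its boundary function has distributional derivative $f\,dg_1$ on $I$. Its essential variation on $I$ is therefore $\lesssim\|f\|_{H^p}\|g_1'\|_{q,I}$. In particular it has one-sided essential limits at the endpoints of $I$, and by Lindel\"of's theorem these are also radial limits. The same holds for $T_{g_2}(f)$ on $I^*$, which has the same endpoints. Hence the radial limits of $T_g(f)$ at the endpoints of $I$ differ by at most $CS_p(g,I)\|f\|_{H^p}$. The maximum principle and approximation of $f\in H^p$ by Fej\'er means give the remaining half of \eqref{mod}.
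\end{proof}

We shall use the following form of the two-constants theorem. Let $0<\gamma\le\pi/2$ and $\vartheta=\gamma/(\gamma+\pi/2)$. Let $\Phi$ be bounded and analytic in $-\gamma<\Im w<\pi/2$ and continuous up to the edges, with $|\Phi|\le M$ on the lower edge. Then
\begin{equation}\label{two}
|\Phi(t)|^{q/\vartheta}\le M^{q/\vartheta-q}\int_\R|\Phi(t+x+\tfrac{i\pi}2)|^q\,d\mu(x),\quad t\in\R,
\end{equation}
where $\mu$ is a probability measure depending only on $\gamma$. Indeed, $\log|\Phi|$ is subharmonic and the upper edge has harmonic measure $\vartheta$ at $t$, so \eqref{two} follows from Jensen's inequality.

\begin{proposition}\label{P7}
Let $1<p\le\infty$. Then $V_{p,s}(g)\lesssim\|T_g\|_{X_p\to H^\infty}$ for all $g\in\HD$ if $s>2q$. The same holds for $s=2q$ if $X_p$ is $H^p$ or $D^p_{p-1}$.
\end{proposition}

\begin{proof}
By dilation and rotation we may assume that $g$ is smooth, $\xi=1$ and $\|T_g\|\le1$. Fix a partition $r_m=\phi(t_m)$, $0\le t_0<\dots<t_N$.

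\emph{Step 1: $X_p=H^p$ and $s=2q$.} Split $g=g_1+g_2$ as in \eqref{split}, with $I$ the upper semicircle. Since $g_1=g-g_2$, Lemma~\ref{L5}(ii) and H\"older's inequality give $|g_1(\zeta)-g_1(\eta)|\lesssim|\zeta-\eta|^{1/p}$ for $\zeta,\eta\in I^*$. Define
$$
\Phi_m(w)=\frac{g_1(\phi(t_m+w))-g_1(\phi(t_{m-1}+w))}{(\phi(t_m+w)-\phi(t_{m-1}+w))^{1/p}}.
$$
This function is analytic in $\Sigma$ and continuous up to the edges. It is bounded because $g_1'\in H^q$. On the lower edge $|\Phi_m|\lesssim1$. For $w$ on the upper edge, the points $\phi(t_m+w)$ lie in order on $I$. So H\"older's inequality gives
$$
\sum_m|\Phi_m(w)|^q\lesssim\|g_1'\|^q_{L^q(I)}\lesssim1.
$$
Apply \eqref{two} with $\gamma=\pi/2$ and $t=0$, and sum over $m$. We obtain $\sum_m|\Phi_m(0)|^{2q}\lesssim1$. The function $g_2$ is treated symmetrically, and so $V_{p,2q}(g)\lesssim1$. This also settles $p=\infty$. From now on $p<\infty$.

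\emph{Step 2: a dyadic decomposition.} Let $J_m=[t_{m-1},t_m]$ and $a_m=\chi_{J_m}(\phi')^{1/p}(r_m-r_{m-1})^{-1/p}$. We must bound the $\ell^s$-norm of the sequence $(\int ha_m)_m$. Say that $m$ is of class $k\ge0$ if $2^{-k-1}<\min(|J_m|,1)\le2^{-k}$. On $[0,\infty)$, $\phi'$ is decreasing and comparable to $e^{-t}$. Hence, for $m$ of class $k$,
\begin{equation}\label{am}
\|a_m\|_\nu\asymp2^{k(1/p-1/\nu)},\quad1\le\nu\le\infty.
\end{equation}

Choose $K$ whose Fourier transform $\widehat K\in C_c^\infty((\frac12,2))$ satisfies $\sum_{j\ge0}\widehat K(2^{-j}x)=1$ for $x\ge1$. Then $K$ is entire, and
\begin{equation}\label{K}
|K(t+iv)|+|K'(t+iv)|\lesssim e^{-v/2}(1+|t|)^{-2},\quad v\ge-1.
\end{equation}
Put $K_j(w)=2^jK(2^jw)$ and $h_j=K_j*h$. The Schwartz function $h$ is the sum of the $h_j$, of the analogous pieces with negative frequencies, and of $K^0*h$, where $\widehat{K^0}\in C_c^\infty(\R)$. By Lemma~\ref{L6}, $\|K^0*h\|_q\lesssim1$. Since $\|a_m\|_p=1$ and $s\ge q$, this term contributes $O(1)$. Negative frequencies are handled like positive ones, with the edges of $\Sigma$ interchanged. So we consider only the $h_j$.

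Let $b_j=\|h_j(\cdot+\frac{i\pi}2)\|_q$. For $0<\gamma'<\pi/2$, Lemma~\ref{L5}(ii) gives $|h(x-i\gamma')|\lesssim(\cos\gamma')^{-1/q}$, and a shift of contour gives
$$
h_j(t-i\gamma)=\int_\R K_j\big(t-x+i(\gamma'-\gamma)\big)h(x-i\gamma')\,dx.
$$
Take $\gamma'=\frac\pi2-2^{-j}$ if $\gamma=\frac\pi2$, and $\gamma'=\frac12(\gamma+\frac\pi2)$ if $0<\gamma<\frac\pi2$. By \eqref{K}, with $c=c(\gamma)>0$,
\begin{equation}\label{low}
\|h_j(\cdot-\tfrac{i\pi}2)\|_\infty\lesssim2^{j/q},\qquad
\|h_j(\cdot-i\gamma)\|_\infty\le C(\gamma)e^{-c2^j}\quad(\gamma<\tfrac\pi2).
\end{equation}

\emph{Step 3: $s>2q$.} Lemma~\ref{L6}, applied to $K_j(\cdot+\frac{i\pi}2)$, gives $b_j\lesssim4^j$. Choose $\gamma<\pi/2$ with $\vartheta=q/s$ and integrate \eqref{two} in $t$. By \eqref{low}, $\sum_j\|h_j\|_s\lesssim1$. This suffices, because $\|a_m\|_{s'}\lesssim1$ by \eqref{am}.

\emph{Step 4: $X_p=D^p_{p-1}$ and $s=2q$.} For finitely many bounded, compactly supported $u_j$, let
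$$
U(w)=\sum_j\int_\R K_j(t+\tfrac{i\pi}2-w)u_j(t)\,dt.
$$
By \eqref{K}, the $L^p$-norm of $|U|+|U'|$ on the line $\Im w=\frac\pi2-v$ is $\lesssim\sum_j2^je^{-2^{j-1}v}\|u_j\|_p$. Likewise $|U(0)|^p\lesssim\sum_j\|u_j\|_p^p$. Now \eqref{fU}, the substitution $z=\phi(w)$ and H\"older's inequality give
$$
\|f_U\|^p_{D^p_{p-1}}\lesssim|U(0)|^p+\int_0^\pi v^{p-1}\Big(\sum_j2^je^{-2^{j-1}v}\|u_j\|_p\Big)^pdv\lesssim\sum_j\|u_j\|_p^p.
$$
Since $\int Uh=\sum_j\int h_j(t+\frac{i\pi}2)u_j(t)\,dt$, \eqref{pair} and duality yield $\sum_jb_j^q\lesssim1$. Put $d_j=2^{-j/s}\|h_j\|_s$. By \eqref{two} with $\gamma=\pi/2$ and \eqref{low}, $d_j^s\lesssim b_j^q$. Thus $\sum_jd_j^s\lesssim1$.

Let $A_{j,k}$ be the $\ell^s$-norm of $(\int h_ja_m)$ over the indices $m$ of class $k$. H\"older's inequality and \eqref{am} give $A_{j,k}\lesssim2^{(j-k)/s}d_j$, which we use for $j\le k$. For $j>k$, let $W_j$ be the primitive of $h_j$ with spectrum in $[2^{j-1},2^{j+1}]$, so that $\|W_j\|_s\lesssim2^{-j}\|h_j\|_s$. As $a_m$ is monotone on $J_m$, integration by parts gives $|\int h_ja_m|\lesssim2^{k/p}\sup_{J_m}|W_j|$. As $|J_m|\ge2^{-j}$,
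$$
\sup_{J_m}|W_j|^s\lesssim2^j\int_{J_m}|W_j|^s+2^{j(1-s)}\int_{J_m}|h_j|^s.
$$
Summing over $m$ and using $2/s-1=-1/p$, we get $A_{j,k}\lesssim2^{(k-j)/p}d_j$. Young's inequality now gives $\sum_k(\sum_jA_{j,k})^s\lesssim\sum_jd_j^s\lesssim1$.
\end{proof}

Theorem~\ref{T1}(i), Proposition~\ref{P7} and the inclusion $H^p\subset\HL_p$ for $p\le2$ prove all the positive assertions of Theorem~\ref{T3}.

\section{Counterexamples}\label{S5}

Consider the symbols with $g(0)=0$ for which $T_g$ is bounded, or $T_g$ is compact, or $V_{p,s}(g)<\infty$. Each of these classes is a Banach space, continuously embedded in $H^\infty$. By the closed graph theorem, an inclusion between two of them implies an inequality between their norms. It therefore suffices to disprove such inequalities. We shall use complex powers of $1-z$.

\begin{lemma}\label{L8}
Let $1<p\le\infty$ and $\tau\ge1$. Assume that $|g'(z)|\le L|1-z|^{-1/q}e^{\tau|\arg(1-z)|}$ in $\D$, and put $E=L\tau^{-1/q}e^{\pi\tau/2}$.
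\begin{itemize}
\item[(i)] Let $\|f\|_{X_p}\le1$. Then $|T_g(f)(z)-T_g(f)(z')|\lesssim E$ if $|1-z|=|1-z'|\le1$, and $|T_g(f)(z)|\lesssim E$ if $|1-z|>1$.
\item[(ii)] If $p<\infty$ and $G(z)=\sum_{k\ge0}\big(\int_0^1t^kg'(t)\,dt\big)z^k$, then
$$
\|G\|_{X_q}\lesssim\|T_g\|\lesssim\|G\|_{X_q}+E,
$$
where $X_q$ is of the same type as $X_p$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $x\le1$, the point $\zeta=1-xe^{i\theta}$ lies in $\D$ when $|\theta|<\theta_0=\arccos(x/2)$, and
$$
1-|\zeta|^2=2x(\cos\theta-\cos\theta_0)\gtrsim x(\theta_0-|\theta|).
$$
By Lemma~\ref{L5}(i), the integral of $|fg'|$ over this arc is $\lesssim L\int_0^{\theta_0}(\theta_0-\theta)^{-1/p}e^{\tau\theta}d\theta\lesssim E$. If $|1-z|>1$, integrate over $[0,z]$, where $|1-\zeta|\ge\frac12$ and $|\arg(1-\zeta)|\le\frac\pi3$.

(ii) We have $(X_p)^\star\simeq X_q$ under the Cauchy pairing; see \cite[Lemmas~5 and~7]{PRW} for $D^p_{p-1}$ and $\HL_p$. So the functional $\Lambda(f)=\int_0^1fg'\,dt$, defined on polynomials, has norm comparable to $\|G\|_{X_q}$. This gives the first inequality. If $\|f\|_{X_p}\le1$ and $0<r<1$, then Lemma~\ref{L5}(i) yields
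\begin{align*}
|T_g(f)(r)-\Lambda(f_r)|&\le\int_0^r|f(t)-f(rt)||g'(t)|\,dt+\int_r^1|f(rt)g'(t)|\,dt\\
&\lesssim L\int_0^r\frac{1-r}{(1-t)^2}\,dt+\frac L{(1-r)^{1/p}}\int_r^1\frac{dt}{(1-t)^{1/q}}\lesssim L.
\end{align*}
Since $|\Lambda(f_r)|\lesssim\|G\|_{X_q}$, the second inequality follows from (i).
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T3}]
Let $g(z)=(1-z)^\beta$, where $\beta=\frac1p+\e+i\tau$, $\tau\ge1$ and $\e>0$ is small. Then
$$
|g'(1-xe^{i\theta})|=|\beta|x^{\e-1/q}e^{-\tau\theta}.
$$
So \eqref{tail} holds, $T_g$ is compact, $\kappa_p(g)\le2\tau$, and Lemma~\ref{L8} applies with $L\asymp\tau$. At the points $r_m=1-e^{-\pi m/\tau}$ we have $g(r_m)=(-1)^m(1-r_m)^{1/p+\e}$ and $r_{m+1}-r_m\le\frac\pi\tau(1-r_m)$. Hence
\begin{equation}\label{Vlow}
V_{p,s}(g)\gtrsim\tau^{1/p}\Big(\sum_{m\ge0}e^{-\pi s\e m/\tau}\Big)^{1/s}\gtrsim\tau^{1/p}(\tau/\e)^{1/s}.
\end{equation}

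\emph{Insufficiency for $s>q$.} Take $\tau=1$ and $\e\le1/s$. By Theorem~\ref{T1}(ii) and \eqref{Vlow}, $\|T_g\|\gtrsim V_{p,q}(g)\gtrsim\e^{-1/q}$. On the other hand, fix $\xi$ and a partition, and let $y=1-r_{m-1}+|1-\xi|$ and $d=r_m-r_{m-1}$. Recall that $|1-r\xi|\asymp1-r+|1-\xi|$. Using the size of $g'$ if $d\le y/2$, and that of $g$ otherwise, we get
$$
\frac{|g(r_m\xi)-g(r_{m-1}\xi)|^s}{d^{s/p}}\lesssim y^{s\e}\,\frac dy\le\int_{y-d}^yt^{s\e-1}dt.
$$
Summation gives $V_{p,s}(g)\lesssim\e^{-1/s}$. Thus $\|T_g\|/V_{p,s}(g)\to\infty$ as $\e\to0$.

\emph{Non-necessity for $s<2q$.} Let $\tau$ be large, and define $\e$ by $\e^{-1/q}=\tau^{-1/2}e^{\pi\tau}$. Fix $0<\alpha<\pi/2$ with $\pi-\alpha<\pi q/s$, and let constants depend on $\alpha$. On the segment $\Gamma=\{1-xe^{i\alpha}:0<x\le\cos\alpha\}$ we have $1-|\zeta|\asymp x$. By Lemma~\ref{L5}(i), for $\|f\|_{X_p}\le1$,
$$
\int_\Gamma|fg'||d\zeta|\lesssim\|g'\|_{L^q(\Gamma)}\lesssim\tau\e^{-1/q}e^{-\alpha\tau}.
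$$
The integral of $|fg'|$ over $[0,1-\cos\alpha]$ is $\lesssim\tau$. Every $z$ with $|1-z|\le1$ can be reached from $0$ along these two segments and at most two circular arcs centred at $1$. So Lemma~\ref{L8}(i) gives $\|T_g\|\lesssim\tau e^{(\pi-\alpha)\tau}$. By \eqref{Vlow}, $V_{p,s}(g)\gtrsim\tau^{-q}e^{\pi\tau q/s}$. Hence $V_{p,s}(g)/\|T_g\|\to\infty$ as $\tau\to\infty$.

\emph{Non-necessity for $s=2q$ and $X_p=\HL_p$, $2<p<\infty$.} Keep the same $\e$. In Lemma~\ref{L8}(ii),
$$
\widehat G(k)=-\frac{\Gamma(\beta+1)\,k!}{\Gamma(k+1+\beta)},
$$
and trivially $|\widehat G(k)|\lesssim\tau(k+1)^{-1/p}$. For $x\ge\tau^2+1$,
$$
\frac{\Gamma(x)^2}{|\Gamma(x+i\tau)|^2}=\prod_{n\ge0}\Big(1+\frac{\tau^2}{(x+n)^2}\Big)\le e.
$$
So Stirling's formula gives $|\widehat G(k)|\lesssim\tau^{1/p+1/2}e^{-\pi\tau/2}k^{-1/p-\e}$ for $k\ge\tau^2$. Therefore
$$
\|T_g\|\lesssim\tau(\log\tau)^{1/q}+\tau^{1/p+1/2}e^{-\pi\tau/2}\e^{-1/q}+\tau^{1/p}e^{\pi\tau/2}\lesssim\tau^{1/p}e^{\pi\tau/2}.
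$$
By \eqref{Vlow}, $V_{p,2q}(g)/\|T_g\|\gtrsim\tau^{\frac1{2q}-\frac14}$. This is unbounded because $q<2$.
\end{proof}

The symbols used for $s<2q$ satisfy $\kappa_p(g)\le2\tau$ and $R_p(g)\ge e^{c\tau}\|T_g\|$ for large $\tau$. So for $p>1$ the exponential dependence on $\kappa_p(g)$ in Theorem~\ref{T1}(ii) cannot be avoided.

For Theorem~\ref{T4}(i) we show that operator norms can reproduce the dual norms of any polynomial.

\begin{proposition}\label{P9}
Let $1<p<\infty$, and let $P(z)=\sum_{n=1}^Nc_nz^n\not\equiv0$. There are symbols $g_\e$ satisfying \eqref{tail} such that, for all sufficiently small $\e>0$,
$$
\e^{1/q}\|T_{g_\e}\|_{H^p\to H^\infty}\asymp\|P\|_{H^q},\qquad
\e^{1/q}\|T_{g_\e}\|_{D^p_{p-1}\to H^\infty}\asymp\|P\|_{D^q_{q-1}}.
$$
If $P(z)=z^n$, then also $\e^{1/q}\|T_{g_\e}\|_{\HL_p\to H^\infty}\asymp n^{1/2-1/q}$. The constants depend only on $p$.
\end{proposition}

\begin{proof}
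In this proof, $O$-terms may depend on $P$ but not on $\e$. Let $0<\e<\frac1{2q}$ and $\beta_n=\frac1p+\e+in$, and define $g_\e$ by $g_\e(0)=0$ and
$$
g_\e'(z)=\sum_nc_ne^{-\pi n/2}\,\frac{\sin\pi\beta_n}\pi\,(1-z)^{\beta_n-1}.
$$
Then \eqref{tail} holds, and Lemma~\ref{L8} applies with $E=O(1)$. For $\beta=\beta_n$,
$$
\frac{\sin\pi\beta}\pi\int_0^1t^k(1-t)^{\beta-1}dt=\frac{k!}{\Gamma(1-\beta)\Gamma(k+1+\beta)},
$$
while the $k$th coefficient of $(1-z)^{\beta-1}$ is $\Gamma(k+1-\beta)/(\Gamma(1-\beta)k!)$. Both quantities equal
\begin{equation}\label{coef}
\frac{(k+1)^{-\beta}}{\Gamma(1-\beta)}+O\big((k+1)^{-1-1/p}\big).
\end{equation}
A series with coefficients $O((k+1)^{-1-1/p})$ has norm $O(1)$ in each $X_q$. So, up to such a series, the function $G$ of Lemma~\ref{L8} equals
$$
F_\e(z)=(1-z)^{\e-1/q}P(\sigma(z)),\qquad\sigma(z)=e^{-\pi/2}(1-z)^i.
$$
It remains to find the size of $q\e\|F_\e\|^q_{X_q}$ as $\e\to0$. We use the fact that, for $a>0$ and $\psi$ continuous and periodic, $\e\int_0^ax^{\e-1}\psi(\log x)\,dx$ tends to the mean of $\psi$.

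As $\theta\to0^+$, we have $\sigma(e^{i\theta})=e^{i\log\theta}+O(\theta)$ and $\sigma(e^{-i\theta})=e^{-\pi}e^{i\log\theta}+O(\theta)$. Hence
$$
q\e\|F_\e\|_{H^q}^q\to\frac1{2\pi}\big(M_q^q(1,P)+M_q^q(e^{-\pi},P)\big)\asymp\|P\|^q_{H^q}.
$$

Next write $1-z=xe^{i\theta}$, so that $1-|z|^2=x(2\cos\theta-x)$. With $Q_\e(z)=izP'(z)+(\e-\frac1q)P(z)$,
$$
\int_\D|F_\e'|^q(1-|z|^2)^{q-1}dA=\frac1\pi\int_{-\pi/2}^{\pi/2}\int_0^{2\cos\theta}x^{q\e-1}(2\cos\theta-x)^{q-1}\big|Q_\e(e^{-\frac\pi2-\theta+i\log x})\big|^qdx\,d\theta.
$$
By dominated convergence, $q\e$ times this tends to
$$
\frac1\pi\int_{-\pi/2}^{\pi/2}(2\cos\theta)^{q-1}M_q^q(e^{-\frac\pi2-\theta},Q_0)\,d\theta.
$$
Since $P(0)=0$, we have $M_q(r,P)\le rM_q(r,P')$. As $q>1$, it follows that $M_q(r,Q_0)\asymp rM_q(r,P')$. By the monotonicity of integral means, the limit is comparable to $\|P\|^q_{D^q_{q-1}}$.

Finally, if $P(z)=z^n$, then \eqref{coef} and Stirling's formula give
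\[
(q\e)^{1/q}\|F_\e\|_{\HL_q}\to\frac{e^{-\pi n/2}}{|\Gamma(\frac1q-in)|}\asymp n^{1/2-1/q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
(i) The operators in Proposition~\ref{P9} are compact on every $X_p$ by Theorem~\ref{T1}(i). For $P(z)=z^n$, the ratio of their norms on $\HL_p$ and on $H^p$ is comparable to $n^{1/2-1/q}$. For $P(z)=\sum_{j=1}^nz^{2^j}$, the standard estimates for gap series give $\|P\|_{H^q}\asymp n^{1/2}$ and $\|P\|_{D^q_{q-1}}\asymp n^{1/q}$. So the ratio of the operator norms on $H^p$ and on $D^p_{p-1}$ is again comparable to $n^{1/2-1/q}$. This tends to $\infty$ if $p<2$ and to $0$ if $p>2$. The assertion follows from \eqref{incl} and the closed graph theorem.

(ii) For $j\ge1$, let $\xi_j=e^{i2^{-j}}$ and $\delta_j=4^{-pj}$. Define $g$ by $g(0)=0$ and
$$
g'(z)=1+\sum_{j\ge1}\frac{\delta_j^{1/p}}{1-(1-\delta_j)\overline{\xi_j}z}.
$$
Each term has positive real part, so $g$ is univalent by the Noshiro--Warschawski theorem. Given $\xi\in\T$, we have $|\xi-\xi_j|\gtrsim2^{-j}$ for all $j$ with at most one exception. For these $j$, the $j$th term is $O(2^{-j})$ on the radius ending at $\xi$. The exceptional term has $L^q(0,1)$-norm at most
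$$
\delta_j^{1/p}\Big(\int_0^1\frac{dr}{(1-(1-\delta_j)r)^q}\Big)^{1/q}\lesssim1.
$$
Thus $R_p(g)<\infty$. However, $\Re g'(r\xi_j)\ge\frac12\delta_j^{-1/q}$ for $1-\delta_j<r<1$, so \eqref{tail} fails. By Theorem~\ref{T1}, $T_g$ is bounded and not compact.
\end{proof}

\end{document}
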